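\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tti}{\mathtt{i}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Orbifold Points, Integrable Systems, And The Crepant Resolution Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cohomological Crepant Resolution Conjecture recovers the Chen--Ruan cohomology of $[\CC^3/G]$ from the quantum cohomology of a resolution, at a point of the K\"ahler moduli space where all central charges are real. We show that every algebraic integrable system with real masses, whose potential is proper and bounded below, has exactly one point of this kind. It is the only local minimum of the potential. The singular fibres are arbitrary and no spectral curve is needed. We also show that the equivariant form of the Conjecture fails for crepant partial resolutions, along every path of analytic continuation and for all values of the quantum parameters, and that transcendental numbers take the place of its roots of unity. Coates predicted this failure for $[\CC^3/\ZZ_5]$.
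\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset SL_3(\CC)$ be a finite abelian group and let $Y$ be a crepant resolution of $\CC^3/G$. The small quantum cohomology of $Y$ continues analytically over the stringy K\"ahler moduli space. According to Ruan's Cohomological Crepant Resolution Conjecture (CCRC) \cite{Ruan}, it becomes the Chen--Ruan cohomology of $[\CC^3/G]$ at a certain point, the \emph{orbifold point}, where the quantum parameters are roots of unity. The underlying comparison of Gromov--Witten theories was carried out in examples by Coates \cite{Coates}, for toric wall-crossings in genus zero by Coates--Iritani--Jiang \cite{CIJ}, and for toric Calabi--Yau $3$-orbifolds in all genera in \cite{TR}.

These results compare two spaces which are both given in advance. One would also like to know whether the orbifold point can be found from the K\"ahler moduli space alone, and whether there is such a point when the singularity is not a quotient.

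Iritani \cite{Iritani} traced Ruan's roots of unity to the fact that all \emph{central charges} are rational at the orbifold point. The locus where they are real is known to physicists as the quiver locus \cite{Aspinwall,CC}. The central charges of a local Calabi--Yau $3$-fold are expected to be the periods of a complex integrable system, so our question makes sense for any such system. We answer it in that generality (Theorem~\ref{thm:main}):

\begin{quote}
\emph{Let $U\to B$ be a projective Lagrangian fibration, and let $\eta$ be a primitive of the imaginary part of the symplectic form. If the associated potential on $B$ is proper and bounded below, then $\eta$ is exact on precisely one fibre.}
\end{quote}

The prototype is Strebel's theorem on quadratic differentials with prescribed double poles \cite{Strebel}. Curves on which $y\,dx$ has only imaginary periods, called Boutroux curves, were studied in the hyperelliptic case by Bertola \cite{Bertola}. Eynard--Oukassi \cite{EO} proved that they exist for general plane curves by minimizing an energy, and we follow them in obtaining existence from a minimum. The multiplicative analogues are the exact polynomials of Guilloux--March\'e \cite{GM}, who proved a finiteness theorem in genus at most one.

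Away from the singular fibres, the potential is convex for one of the affine structures of special K\"ahler geometry \cite{Freed}. The difficulty is to show that the singular fibres cannot act as mountain passes. We prove that convexity persists at every singular fibre, with respect to the affine functions which survive there. Uniqueness then follows by an induction on slices, modelled on Atiyah's proof of the convexity theorem for moment maps \cite{Atiyah}.

We go on to consider three classes of examples:
\begin{enumerate}
\item[(I)] linear systems on log Calabi--Yau surfaces, where we compute the potential;
\item[(II)] toric Calabi--Yau $3$-folds, where we obtain a converse to the CCRC;
\item[(III)] crepant partial resolutions of $\CC^3/G$.
\end{enumerate}
Coates \cite{Coates} expected the CCRC to fail for the partial resolution $K_{\PP(1,1,3)}$ of $\CC^3/\ZZ_5$, but did not exclude other paths of analytic continuation than the one he used. In Example~III we exclude all paths, whenever the partial resolution has an isotropy group whose order does not divide $|G|$ (Theorem~\ref{thm:partial}).

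The limits of these results should be made clear. We do not prove new cases of the Crepant Resolution Conjecture itself. Our statements about Gromov--Witten theory are confined to toric $3$-folds, where the necessary mirror theorems are available. For other integrable systems, properness of the potential is a hypothesis which has to be checked.

\subsection*{Conventions}
Varieties are over $\CC$. ``Definable'' means globally subanalytic; see \cite{vdDM} for triangulation, Hardt triviality, and uniform finiteness, and \cite{Pawlucki} for Stokes' theorem. In estimates, $c$ and $C$ denote positive constants which may change from line to line. The empty set counts as connected.

\subsection*{Outline of the Paper}
We state the main theorem in Section~\ref{sec:statement}. Section~\ref{sec:theory} contains an abstract convexity principle, and in Section~\ref{sec:proof} we verify its hypotheses. Examples I--III occupy Sections~\ref{sec:logCY}--\ref{sec:partial}.

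\section{Statement of the Theorem}\label{sec:statement}

\subsection*{General Setup}
Let $U$ be a smooth quasi-projective variety of dimension $2k$ with an algebraic symplectic form $\Omega$, and let $\kappa$ be the K\"ahler form from a projective embedding. Let $B$ be a smooth connected quasi-projective variety of dimension $g\geq1$. A \emph{Lagrangian family} is a closed subscheme $\cC\subset B\times U$ such that $\pi:\cC\to B$ is flat and projective, the fibres $C_b\subset U$ are Lagrangian, the general fibre is smooth, and one of the following holds:
\begin{itemize}
\item[(A)] $\cC\to U$ is an isomorphism, so that $U\to B$ is an integrable system;
\item[(B)] $k=1$, and the Kodaira--Spencer map $T_bB\to H^0(C_b,N_{C_b/U})$ is bijective for every $b$.
\end{itemize}
Case (B) allows us to work with mirror curves without compactifying their Jacobians. In both cases the fibres may be reducible and non-reduced.

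Let $B^\circ$ be the locus of smooth fibres. For $b\in B^\circ$ and $\xi\in T_bB$, contracting $\Omega$ with the corresponding normal vector field gives a holomorphic $1$-form $\varphi_\xi$ on $C_b$. This identifies $T_bB$ with $H^{1,0}(C_b)$. The pairing
\[
\langle\psi,\chi\rangle=\int_{C_b}\psi\wedge\chi\wedge\kappa^{k-1}
\]
polarizes $H^1(C_b)$, and we put $\|\varphi\|^2=\langle\re\varphi,\im\varphi\rangle$ for holomorphic $\varphi$.

\begin{lemma}\label{lem:duality}
The isomorphism $R^1\pi_*\cO_\cC\to\Omega^1_B$ given over $B^\circ$ by $\psi\mapsto(\xi\mapsto\langle\varphi_\xi,\psi\rangle)$ extends to an isomorphism over $B$.
\end{lemma}

\begin{proof}
In case (B) this is relative Serre duality, because $\Omega$ identifies $N_{C_b/U}$ with the dualizing sheaf. Case (A) is due to Matsushita \cite{Matsushita}, and can be seen as follows. Up to sign, the map is $\psi\mapsto\pi_*(\Omega\wedge\psi\wedge\kappa^{k-1})$. This is defined over all of $B$, since a $\bar\partial$-closed $(1,0)$-current is a holomorphic form. In the other direction, send a $1$-form on $B$ to the contraction of $\kappa$ with the $\Omega$-dual vertical vector field. Over $B^\circ$ the two maps are mutually inverse up to a non-zero constant, and $R^1\pi_*\cO_U\cong R^1\pi_*\omega_U$ is torsion-free by \cite{Kollar}.
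\end{proof}

\subsection*{Exact Fibres}
The form $\Omega$ vanishes on every stratum of a Whitney stratification of $C_b$. So if $\lambda$ is a smooth primitive of $\Omega$ or of $\im\Omega$ near $C_b$, then integration over definable cycles defines a class $[\lambda]_b\in H^1(C_b)$, whether or not $C_b$ is smooth.

We assume that $\im\Omega$ is exact on $U$; in physical language, the masses are real. Fix a smooth real $1$-form $\eta$ with $d\eta=\im\Omega$. We call the fibre $C_b$ \emph{exact} if $[\eta]_b=0$. On a singular fibre this condition includes the loops which pass through singular points.

\subsection*{The Potential}
A \emph{potential} is a function $E:B^\circ\to\RR$ such that
\begin{equation}\label{eq:potential}
dE(\xi)=\langle\re\varphi_\xi,\eta\rangle .
\end{equation}
A potential exists if $H^1(B;\RR)=0$. Indeed the right-hand side is, up to sign, the restriction of the current $\pi_*(\re\Omega\wedge\eta\wedge\kappa^{k-1})$. This current is closed, because $\pi_*(\Omega^2\wedge\kappa^{k-1})$ is a holomorphic $2$-form which vanishes on $B^\circ$.

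\begin{thm}\label{thm:main}
Let $E$ be a potential for a Lagrangian family.
\begin{itemize}
\item[(a)] $E$ extends continuously to $B$.
\item[(b)] The fibre $C_b$ is exact if and only if $E$ has a local minimum at $b$. Every local minimum is strict.
\item[(c)] If $E:B\to\RR$ is proper and bounded below, then precisely one fibre is exact, and every set $\{E<t\}$ is connected.
\end{itemize}
\end{thm}

\section{General Theory}\label{sec:theory}

\subsection*{Convex Structures}
Let $E$ be a continuous function on a smooth real manifold $M$. A \emph{convex structure} for $E$ assigns to each $b\in M$ a finite-dimensional vector space $\cA_b$ of germs at $b$ of smooth real functions, containing the constants, and an element $a_b\in\cA_b$. These must satisfy:
\begin{itemize}
\item[(C1)] if $a\in\cA_b$, then the germ of $a$ at every point $b'$ near $b$ lies in $\cA_{b'}$;
\item[(C2)] if $a\in\cA_b$ and $da(b)=0$, then $a$ is constant;
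\item[(C3)] $E-a_b$ is zero at $b$ and positive at all other points near $b$;
\item[(C4)] if $b_n\to b$ and $a_{b_n}$ is the germ at $b_n$ of some $A_n\in\cA_b$, then $A_n\to a_b$.
\end{itemize}
In (C4) we represent $\cA_b$ by functions on a fixed neighbourhood of $b$. The dimension of $\cA_b$ may vary with $b$, and $E$ need not be differentiable. We call $b$ \emph{stationary} if $a_b$ is constant.

Convex structures restrict to slices. Suppose that $a$ is a submersion whose germ at each point $b$ lies in $\cA_b$, and consider a level set $\{a=\delta\}$. If the restriction of $A\in\cA_b$ to this slice has zero differential at $b$, then (C2) shows that
\begin{equation}\label{eq:slice}
A=A(b)+s\,(a-\delta)\qquad\text{for some }s\in\RR .
\end{equation}
This gives (C2) on the slice. Applied to $a_{b_n}-A_n$, it gives (C4) on the slice. Conditions (C1) and (C3) clearly restrict.

\subsection*{The Convexity Principle}

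\begin{proposition}\label{prop:convex}
Suppose that $E$ has a convex structure.
\begin{itemize}
\item[(a)] The local minima of $E$ are the stationary points.
\item[(b)] Suppose that $M$ is non-empty and connected, and that for some $t_\infty\leq\infty$ we have $E<t_\infty$ and $\{E\leq t\}$ is compact for all $t<t_\infty$. Then there is exactly one stationary point, and every set $\{E<t\}$ is connected.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $\dim M$, the case of dimension zero being trivial. Stationary points are strict local minima by (C3). Let $b$ be a point which is not stationary. We claim that
\begin{itemize}
\item[($*$)] $b$ is not a local minimum, and it has a neighbourhood $W$ such that $W\cap\{E<E(b)\}$ is connected.
\end{itemize}

We may assume that $E(b)=0$. Put $a=a_b$ and $q=E-a$. By (C2) there are co-ordinates centred at $b$ of which $a$ is the first. Choose a small closed box $Q$ about $b$ such that $q>0$ on $Q\setminus\{b\}$, and let $\epsilon$ be the minimum of $q$ on $\partial Q$. Choose successively:
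\begin{itemize}
\item an open box $Q'\subset Q$ about $b$ on which $q<\epsilon$;
\item a number $\epsilon'\in(0,\epsilon)$ such that $Q\cap\{q<\epsilon'\}\subset Q'$;
\item an open interval $I\ni0$ such that $q(\delta,0,\ldots,0)<\epsilon'$ for $\delta\in I$.
\end{itemize}
For $\delta\in I$, let $M_\delta$ be the component of $Q\cap\{a=\delta,\ q<\epsilon\}$ which contains $Q'\cap\{a=\delta\}$. It satisfies the hypotheses of (b) with $t_\infty=\delta+\epsilon$. By induction it has a unique stationary point $b(\delta)$.

The point $b(\delta)$ is the unique minimum of $E$ on the compact set $Q\cap\{a=\delta\}$, since all points of that set with $q<\epsilon'$ lie in $M_\delta$. Thus $b(\delta)$ and $m(\delta):=E(b(\delta))$ are continuous in $\delta$, and $b(0)=b$. By \eqref{eq:slice},
\[
a_{b(\delta)}=m(\delta)+s(\delta)(a-\delta)
\]
for some number $s(\delta)$. Condition (C3) gives $m(\delta')\geq m(\delta)+s(\delta)(\delta'-\delta)$ for $\delta'$ near $\delta$. A continuous function with a local supporting line at every point is convex, so this inequality holds for all $\delta'\in I$. By (C4), $s(\delta)\to1$ as $\delta\to0$. Taking $\delta'=0$ gives $m(\delta)\leq s(\delta)\delta<0$ for small $\delta<0$, so $b$ is not a local minimum.

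Now put $W=Q\cap\{q<\epsilon',\ a\in I\}$. Then
\[
W\cap\{E<0\}=\bigcup_{\delta\in I}\big\{x\in M_\delta: E(x)<\min(\delta+\epsilon',0)\big\}.
\]
Each set on the right is connected by induction. It is non-empty exactly when $m(\delta)<0$, and then it contains $b(\delta)$. These $\delta$ form an interval because $m$ is convex. This proves ($*$), and hence (a).

For (b), take $x_0,x_1\in M$ and let $t$ be the infimum, over paths from $x_0$ to $x_1$, of the maximum of $E$ on the path. For every $t'\in(t,t_\infty)$ the two points lie in one component of the compact set $\{E\leq t'\}$. They therefore lie in one component $K$ of $\{E\leq t\}$.

Suppose that $t>\max(E(x_0),E(x_1))$. Let $O$ be the component of $\{E<t\}$ containing $x_0$, and let $O'$ be the union of the other components, so that $x_1\in O'$. A point of $K$ outside $\overline O\cup\overline{O'}$ would be a local minimum. By (a) and (C3) it would be isolated in $\{E\leq t\}$, which is impossible. As $K$ is connected, $\overline O$ and $\overline{O'}$ meet at some point $b$. Then $E(b)=t$ and $b$ is not stationary, which contradicts ($*$).

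Hence $t=\max(E(x_0),E(x_1))$, and all sublevel sets are connected. Finally, let $x_0$ be a global minimum and $x_1$ any local minimum. Then $x_1$ is isolated in $\{E\leq t\}$, so $x_1=x_0$.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

By Proposition~\ref{prop:convex}, it suffices to show that $E$ extends continuously and has a convex structure whose stationary points are the exact fibres.

Fix $b_0\in B$. Let $V\subset U$ be a relatively compact open neighbourhood of $C_{b_0}$ with a definable strong deformation retraction $\Phi:V\times[0,1]\to V$ onto $C_{b_0}$. We work in a ball about $b_0$ which is so small that all fibres over its closure lie in $V$. The form $\Omega$ has no periods on $C_{b_0}$, so it is exact on $V$. Choose a smooth complex $1$-form $\lambda$ on $V$ with
\[
d\lambda=\Omega,\qquad[\lambda]_{b_0}=0 .
\]
For a locally constant cycle $\gamma$ over $B^\circ$, the derivative of $\int_\gamma\lambda$ along $\xi$ is $\int_\gamma\varphi_\xi$.

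\subsection*{Step 1: The Affine Functions}
A class $v\in H^1(C_{b_0};\RR)=H^1(V;\RR)$ defines a section of $R^1\pi_*\cO_\cC$ over the ball. By Lemma~\ref{lem:duality} it defines a holomorphic $1$-form. Over $B^\circ$ this form is $\xi\mapsto\langle\varphi_\xi,v\rangle$, which is the differential of $\langle\lambda,v\rangle$. So it is closed, and equals $dh_v$ for a holomorphic function $h_v$ with $h_v(b_0)=0$. Set
\[
\cA_{b_0}=\{t+\re h_v: t\in\RR,\ v\in H^1(C_{b_0};\RR)\}.
\]
Condition (C1) holds because $v$ restricts to nearby fibres. For (C2) we show that
\begin{equation}\label{eq:injective}
dh_v(b_0)=0\quad\Longrightarrow\quad v=0 .
\end{equation}
If $dh_v(b_0)=0$ then, by Lemma~\ref{lem:duality}, $v$ maps to zero in $H^1(C,\cO_C)$, where $C$ is the reduced fibre. A real \v Cech cocycle for $v$ then has the form $f_i-f_j$ with the $f_i$ holomorphic. The functions $\im f_i$ glue, and by the maximum principle they are locally constant. So the $f_i$ are locally constant, and $v=0$.

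It follows that
\begin{equation}\label{eq:surjective}
H_1(C_b;\RR)\to H_1(V;\RR)\ \text{ is surjective for all $b$ in the ball.}
\end{equation}
Indeed if $v$ restricts to zero on $C_b$, then $h_v$ is constant near $b$, hence on the whole ball, and so $v=0$.

\subsection*{Step 2: Limits of Periods}

\begin{lemma}\label{lem:limits}
Let $f$ be a continuous definable map from a definable set $\Sigma$ to the ball. Then $\Sigma$ is a finite union of connected definable sets over which the family is topologically trivial. On each of them, for any class $\gamma$ in the first homology of the fibre, the period of $\lambda$ over $\gamma$ in $C_{f(s)}$ is bounded, and tends to zero as $f(s)\to b_0$.
\end{lemma}

\begin{proof}
Hardt's theorem gives the decomposition, with definable trivializations. So $\gamma$ is represented by a definable family of cycles $\gamma_s$. Their lengths are bounded, by uniform finiteness and the Cauchy--Crofton formula, and so the periods are bounded.

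Since $[\lambda]_{b_0}=0$, the period is $\pm\int_{\Gamma_s}\Omega$, where $\Gamma_s=\Phi(\gamma_s\times[0,1])$. Given $\epsilon>0$, the chain $\Gamma_s$ lies within distance $\epsilon$ of $\gamma_s$ once $f(s)$ is close enough to $b_0$. Its projection to each co-ordinate $2$-plane then has area at most $C\epsilon$. By uniform finiteness, these projections have bounded multiplicity almost everywhere. So $\Gamma_s$ has area at most $C\epsilon$.
\end{proof}

\subsection*{Step 3: Good Polydiscs}
In a local flat symplectic basis of $H^1(C_b;\RR)$, write a class as a pair of vectors, so that $\langle(x,y),(x',y')\rangle=x\cdot y'-y\cdot x'$. The holomorphic forms are the pairs $(x,\Pi x)$, where the period matrix $\Pi$ is symmetric and $Y=\im\Pi$ is positive definite. Their norm is $|x|_Y:=(\bar x\cdot Yx)^{1/2}$. Write $[\lambda]_b=(\alpha,\beta)$ and $\rho=\beta-\Pi\alpha$. Then $\alpha$ and $\beta$ are holomorphic, and
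\begin{equation}\label{eq:horizontal}
d\beta=\Pi\,d\alpha,\qquad d\rho=-(d\Pi)\,\alpha,\qquad\|\varphi_\xi\|=|d\alpha(\xi)|_Y .
\end{equation}

Take a log resolution of $B\setminus B^\circ$ and of the point $b_0$. Near each point over $b_0$, extract roots of the co-ordinates so that all monodromies become unipotent. This gives maps $f$ from polydiscs, with co-ordinates $z_1,\ldots,z_g$, to $B$. The complement of the co-ordinate hyperplanes maps to $B^\circ$, and $f^{-1}(b_0)$ is a non-empty union of co-ordinate hyperplanes.

By the nilpotent orbit theorem in weight one \cite{Schmid}, we can choose the symplectic basis so that the first $g$ cycles are invariant under monodromy and
\begin{equation}\label{eq:orbit}
\Pi=\sum_j\frac{\log z_j}{2\pi\tti}N_j+\Pi_0(z).
\end{equation}
Here the $N_j$ are real positive semi-definite matrices, and $\Pi_0$ is holomorphic on the polydisc. The vectors $\alpha$ and $\rho$ are then single-valued.

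Apply Lemma~\ref{lem:limits} to the sector $\{0\leq\arg z_j<2\pi\text{ for all }j\}$. It shows that $\alpha$ and $\beta$ are bounded there, and tend to zero as $f(z)\to b_0$. So $\alpha$ is bounded and $\rho$ has at most logarithmic growth, and both extend holomorphically to the polydisc. Moreover:
\begin{itemize}
\item[(i)] $\alpha$ and $\rho$ vanish on $f^{-1}(b_0)$;
\item[(ii)] $N_j\alpha$ vanishes on $\{z_j=0\}$, because $\beta=\Pi\alpha+\rho$ is bounded.
\end{itemize}
By \eqref{eq:horizontal}, $\alpha$ is not identically zero. Principalize the ideal generated by its components, together with the co-ordinate hyperplanes. On the resulting polydiscs the old co-ordinates are monomials times units, so \eqref{eq:orbit}, (i), and (ii) still hold. In addition:
\begin{itemize}
\item[(iii)] $\alpha=z^mu$, where $z^m=\prod z_j^{m_j}$ and the holomorphic vector $u$ vanishes nowhere.
\end{itemize}

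The maps at each stage of this construction are proper and surjective. So however we shrink the polydiscs about their centres, the images of finitely many of them cover a neighbourhood of $b_0$.

Put $\ell_j=-\log|z_j|$. On the common kernel of the $N_j$, the form $\im\Pi_0$ is positive definite off the hyperplanes, and hence at the origin by the minimum principle. After shrinking we therefore have
\begin{equation}\label{eq:Y}
c\Big(1+\sum_j\ell_jN_j\Big)\leq Y\leq C\Big(1+\sum_j\ell_jN_j\Big).
\end{equation}

\subsection*{Step 4: Continuity}
Let $v_0=[\eta]_{b_0}$ and $q=E-\re h_{v_0}$. The closed form $\eta-\im\lambda$ represents $v_0$, so $dq(\xi)=\langle\re\varphi_\xi,\im\lambda\rangle$. Substituting $\beta=\Pi\alpha+\rho$ gives
\begin{equation}\label{eq:dq}
dq=\re(\bar\alpha\cdot Y\,d\alpha)+\im\rho\cdot\re d\alpha .
\end{equation}
On a good polydisc the coefficients of $dq$ are $O(\sum\ell_j)$, so $q\circ f$ extends continuously. By (i), its derivatives in directions parallel to a hyperplane in $f^{-1}(b_0)$ tend to zero at general points of that hyperplane. So $q\circ f$ is constant on $f^{-1}(b_0)$.

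Thus $q$ is bounded near $b_0$ and has finitely many limiting values there. Small balls about $b_0$ meet $B^\circ$ in connected sets, so there is only one limiting value. This proves Theorem~\ref{thm:main}(a). We define
\[
a_{b_0}=E(b_0)+\re h_{v_0},
\]
and subtract a constant from $q$ so that $q=E-a_{b_0}$. By \eqref{eq:injective}, $a_{b_0}$ is constant if and only if $C_{b_0}$ is exact.

\subsection*{Step 5: Convexity at a Singular Fibre}
The following estimate gives (C3).

\begin{proposition}
We have $q(b)\geq c\,|b-b_0|^4$ for $b$ near $b_0$.
\end{proposition}

\begin{proof}
By continuity it suffices to work on a good polydisc, away from the hyperplanes. Let
\[
J=\{j:m_j>0\},\qquad L=\sum_{j\in J}m_j\ell_j,\qquad
\Xi=\sum_{j\in J}\ell_j\,|z_j|\frac{\partial}{\partial|z_j|}.
\]
Then $|z^m|=e^{-L}$, and by shrinking we can make $L$ as large as we like. Given $z$, define a path $z(t)$, $t\geq1$, by multiplying $\ell_j$ by $t$ for $j\in J$, and keeping the arguments and the other co-ordinates fixed. Along this path $t\,d/dt=-\Xi$. By (i), the path converges to a point of $f^{-1}(b_0)$, so $q$ and $\rho$ tend to zero along it.

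For $j\notin J$, (ii) shows that $N_ju$ is divisible by $z_j$. So is $N_j\,\partial u/\partial z_i$ for $i\in J$. Let $Y$ and $L$ denote their values at $z$. Then \eqref{eq:Y} gives, for all $t\geq1$ and $i\in J$,
\begin{equation}\label{eq:u}
c\leq|u(z)|_Y\leq C\sqrt L,\qquad
\Big|\frac{\partial u}{\partial z_i}(z(t))\Big|_Y\leq C\sqrt L .
\end{equation}
The numbers $\ell_i|z_i(t)|$ are bounded. It follows that $|\Xi u|_Y\leq C\sqrt L$ and that
\[
|u(z(t))|_Y\leq|u(z)|_Y+C\sqrt L\,(t-1).
\]
Since $\Xi\alpha=L\alpha+z^m\,\Xi u$, we obtain
\begin{equation}\label{eq:Xialpha}
|\Xi\alpha-L\alpha|_Y\leq C\sqrt L\,|\alpha|_Y .
\end{equation}

Next we bound $\rho$. By \eqref{eq:orbit},
\[
\frac{d\Pi}{dt}=\frac{\tti}{2\pi}\sum_{j\in J}\ell_jN_j+O(1).
\]
So \eqref{eq:Y} gives $|(d\Pi/dt)\,w|_{Y^{-1}}\leq C|w|_Y$ for every vector $w$. Integrating the second equation in \eqref{eq:horizontal} along the path,
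\begin{equation}\label{eq:rho}
|\rho(z)|_{Y^{-1}}\leq C\int_1^\infty e^{-tL}\Big(|u(z)|_Y+C\sqrt L\,(t-1)\Big)dt\leq\frac CL\,|\alpha(z)|_Y .
\end{equation}
Substituting \eqref{eq:Xialpha} and \eqref{eq:rho} into \eqref{eq:dq} gives
\[
\Xi q=L\,|\alpha|_Y^2\,\big(1+O(L^{-1/2})\big)\geq cLe^{-2L}.
\]
This holds at every point. Applying it at $z(t)$, where $L$ is replaced by $tL$, we find
\[
q(f(z))=\int_1^\infty(\Xi q)(z(t))\,\frac{dt}t\geq c\,e^{-2L}.
\]

It remains to compare $e^{-L}$ with the distance to $b_0$. By Lemma~\ref{lem:duality}, the differential of each co-ordinate on $B$ has the form $\xi\mapsto\langle\varphi_\xi,\psi\rangle$, where $\psi$ is a local section of $R^1\pi_*\cO_\cC$. Using a partition of unity, represent $\psi$ by the restriction of a smooth $(0,1)$-form defined near $C_{b_0}$ in $B\times U$. The fibres have constant volume, so the $L^2$-norms of $\psi$ on them are bounded. Hence $|\xi|\leq C\|\varphi_\xi\|$. Now \eqref{eq:horizontal}, \eqref{eq:u}, and \eqref{eq:Xialpha} give
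\[
|f(z)-b_0|\leq C\int_1^\infty(tL)^{3/2}e^{-tL}\,\frac{dt}t\leq Ce^{-L/2}.\qedhere
\]
\end{proof}

\subsection*{Step 6: Continuity of the Supporting Functions}
Suppose that $b_n\to b_0$ and that $a_{b_n}$ is the germ of $t_n+\re h_{v_n}$, where $v_n\in H^1(V;\RR)$. By \eqref{eq:injective} at $b_n$, the class $v_n$ restricts to $[\eta]_{b_n}$. So $v_n-v_0$ restricts to $[\im\lambda]_{b_n}$.

Apply Lemma~\ref{lem:limits} to the identity map of the ball. We may assume that all the $b_n$ lie in one piece of the decomposition. Then $v_n-v_0$ tends to zero on each homology class of the fibre. By \eqref{eq:surjective} we have $v_n\to v_0$, and by continuity $t_n\to E(b_0)$. This is (C4), and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Example I: Log Calabi--Yau Surfaces}\label{sec:logCY}

\subsection*{Toric Geometry}
Let $T=(\CC^\times)^2$, with co-ordinates $x=e^{u_1+\tti\theta_1}$ and $y=e^{u_2+\tti\theta_2}$. Put
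\[
\Omega=\frac{dx}x\wedge\frac{dy}y,\qquad
\eta_0=u_1\,d\theta_2-u_2\,d\theta_1,\qquad
\vol=du_1\wedge d\theta_1\wedge du_2\wedge d\theta_2 .
\]
These forms are invariant under $SL_2(\ZZ)$. We have $d\eta_0=\im\Omega$ and $\Omega\wedge\im\Omega=2\tti\,\vol$.

Each one-dimensional orbit in a smooth projective toric surface is a copy of $\CC^\times$; call its points of modulus one \emph{unitary}. Let $S$ be obtained from such a surface by repeatedly blowing up points on the strict transform $D$ of the boundary, all lying over unitary points. Then $K_S=-D$, and $\Omega$ is symplectic on $U=S\setminus D$.

Let $C\subset U$ be a smooth connected compact curve of genus $g\geq1$. Let $B$ be the set of divisors in $|C|$ which are disjoint from $D$. Normalizing their equations along $D$ makes $B$ an affine space under $H^0(S,K_S+C)$. Since $H^0(S,K_S)=H^1(S,K_S)=0$, this is a Lagrangian family of type (B).

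On $T$, the members of $B$ are defined by Laurent polynomials $P=\sum c_ax^{a_1}y^{a_2}$. These have a common Newton polygon $\Delta$ and differ only in their interior coefficients. The roots of the edge polynomials have modulus one, so we can scale all vertex coefficients to have modulus one.

\subsection*{Step 1: The Primitive}
Near a point $p$ which is blown up, choose monomial co-ordinates such that $p=(0,y_0)$, and put $w=\log(y/y_0)$. Since $|y_0|=1$,
\[
\eta_0=d\big(\log|x|\cdot\im w\big)-\im\Big(w\,\frac{dx}x\Big).
\]
The form $w\,dx/x$ is regular along the exceptional curves in $U$, because $w$ vanishes on them. Let $\chi_p$ be a cut-off function equal to $1$ near $p$. Then
\[
\eta=\eta_0-d\Big(\sum_p\chi_p\log|x|\cdot\im w\Big)
\]
extends to a smooth primitive of $\im\Omega$ on $U$. On a smooth member $C_P$, the function in brackets is continuous and has integrable differential. So $\eta$ and $\eta_0$ have the same periods on $C_P$, and the same pairings with holomorphic forms.

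\subsection*{Step 2: The Potential}
The \emph{Ronkin function} $R_P(u)$ is the average of $\log|P|$ over $\theta_1$ and $\theta_2$. Let $R_\Delta(u)=\max_{a\in\Delta}a\cdot u$, and define
\[
E(P)=4\pi\int_{\RR^2}(R_P-R_\Delta)\,du .
\]
Kenyon and Okounkov \cite{KO} studied this volume for Harnack curves.

We use the following standard facts \cite{PR}. The function $R_P$ is convex, and $R_P-R_\Delta$ is bounded. The amoeba of $P$ has finite area. Its complement has finitely many components, which are convex, and $R_P$ is affine on each of them. A component is unbounded exactly when the slope of $R_P$ on it lies in $\partial\Delta$. Each vertex $a$ occurs as a slope, and $R_P=a\cdot u$ on that component.

In particular $R_P\geq R_\Delta$. A component whose slope is interior to an edge would contain a half-strip, and would separate the moduli of the roots of the edge polynomial. So there are no such components. Thus $R_P=R_\Delta$ outside a set of finite area, and $E(P)$ is finite.

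\begin{proposition}
$E$ is a potential, and it is proper and bounded below.
\end{proposition}

\begin{proof}
Let $P\in B^\circ$, let $\xi$ be the tangent vector given by a polynomial $\dot P$, and put $F=\dot P/P$. The function $F$ has simple poles on the smooth curve $C_P$ and vanishes on $D$, while $\Omega$ has simple poles on $D$. So $F\,\vol$ is integrable, locally uniformly in $P$, and
\[
dE(\xi)=\frac1\pi\re\int_TF\,\vol .
\]

Near $C_P$ write $\Omega=dP\wedge\psi$. Then $\varphi_\xi=-\dot P\psi$. Let $\chi_r(u)=\chi(u/r)$, where $\chi$ has compact support and equals $1$ on the unit disc. Apply Stokes' theorem to $\chi_rF\,\Omega\wedge\eta_0$ outside a shrinking tube about $C_P$. This gives
\[
2\tti\int_T\chi_rF\,\vol+\int_Td\chi_r\wedge F\,\Omega\wedge\eta_0
=2\pi\tti\int_{C_P}\chi_r\,\varphi_\xi\wedge\eta_0 .
\]
In the flat metric $|d\chi_r|\,|\eta_0|$ is bounded independently of $r$. So the second term is at most $C\int_{|u|\geq r}|F|\,\vol$, which tends to zero as $r\to\infty$. Hence $\int_TF\,\vol=\pi\langle\varphi_\xi,\eta\rangle$, and \eqref{eq:potential} follows.

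Mahler's inequality says that $R_P(u)\geq\log|c_a|+a\cdot u-C$ for each coefficient $c_a$, with $C$ depending only on $\Delta$. Integrating it over the unit disc, and using $R_P\geq R_\Delta$ elsewhere, gives $E(P)\geq c\log\max_a|c_a|-C$.
\end{proof}

Theorem~\ref{thm:main} now gives:

\begin{cor}\label{cor:logCY}
The linear system $B$ contains precisely one exact curve.\qed
\end{cor}

\section{Example II: Toric Calabi--Yau $3$-Folds}\label{sec:toric}

\subsection*{The $B$-model Moduli Space}
Let $X$ be the affine toric $3$-fold given by the cone $\sigma$ over a lattice polygon $\Delta\times\{1\}$. A regular lattice triangulation of $\Delta$ gives a crepant partial resolution $\cY\to X$ by a toric orbifold.

Let $\cM$ be the space of non-degenerate Laurent polynomials with Newton polygon $\Delta$, modulo rescaling of $P$, $x$, and $y$. Near the large radius limit point for $\cY$, the mirror map sends $P\in\cM$ to a class $\tau(P)\in H^2_{\mathrm{CR}}(\cY)$. All analytic continuation below is along paths in $\cM$ which start near that point. We use two mirror theorems.

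\begin{itemize}
\item[(M1)] \cite{CCIT}. The $(\CC^\times)^3$-equivariant quantum cohomology of $\cY$ at $\tau(P)$ is the semigroup ring $Q_P=\CC[\sigma\cap\ZZ^3]$. An equivariant parameter, that is, a linear form $\mu$ on $\ZZ^3$, acts on it by
\[
W_\mu=\sum_a\mu(a,1)\,c_a\,x^{a_1}y^{a_2}z .
\]
\item[(M2)] \cite{FLYZ}. Normalize Iritani's central charge $Z$ on the compactly supported $K$-group of $\cY$ so that a general point has charge $1$. There is an isomorphism $\mathcal E\mapsto\Gamma_{\mathcal E}$ from this $K$-group to $H_2(T,\{P=0\};\ZZ)$ such that
\[
Z(\mathcal E)=(2\pi\tti)^{-2}\int_{\Gamma_{\mathcal E}}\Omega .
\]
\end{itemize}
Statement (M2) is Hosono's conjecture, with the $3$-cycles in the Hori--Vafa mirror written as relative $2$-cycles in $T$.

If $\Delta$ is a triangle then $X=\CC^3/G$ with $G$ abelian. The orbifold point is the trinomial $P_{\mathrm{orb}}$ supported on the vertices, and $Q_{P_{\mathrm{orb}}}$ is the equivariant Chen--Ruan algebra of $\cX=[\CC^3/G]$.

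\begin{lemma}\label{lem:rational}
After continuation to $P_{\mathrm{orb}}$ along any path, all central charges lie in $\frac1{|G|}\ZZ$.
\end{lemma}

\begin{proof}
There is an isogeny $T\to T'$ of degree $|G|$ under which $\{P_{\mathrm{orb}}=0\}$ is the preimage of a line $\Lambda=\{1+x'+y'=0\}$. The standard form on $T'$ pulls back to $\pm|G|\,\Omega$. Since $H_1(\Lambda)\to H_1(T')$ is an isomorphism, $H_2(T',\Lambda;\ZZ)$ is generated by the compact torus. Now apply (M2).
\end{proof}

\subsection*{Locating the Orbifold Point}
In the rest of this section, assume that $\Delta$ has an interior lattice point. Call a choice of boundary coefficients \emph{unitary} if all roots of the edge polynomials have modulus one.

\begin{cor}\label{cor:toric}\
\begin{itemize}
\item[(a)] Every unitary choice of boundary coefficients has a unique completion to a polynomial whose curve is exact.
\item[(b)] The points of $\cM$ at which all central charges are real are those represented by these polynomials.
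\item[(c)] If $X=\CC^3/G$ has an isolated singularity, then the orbifold point is the only point of $\cM$ at which all central charges are real.
\end{itemize}
\end{cor}

\begin{proof}
(a) Take a smooth toric surface whose fan refines the normal fan of $\Delta$. For general interior coefficients, the closure of $\{P=0\}$ is smooth. This is clear except at a multiple root of an edge polynomial. There it suffices to have an interior lattice point at height one above the edge. Such an edge has length at least $2$, so the triangle which it spans with any interior lattice point contains a point of this kind.

Blow up until this curve is disjoint from the boundary, and let $C$ be its strict transform. The genus of $C$ is the number of interior lattice points, so $B$ consists of all polynomials with the given boundary coefficients. Apply Corollary~\ref{cor:logCY}.

(b) Write $C^\circ=\{P=0\}\subset T$. By (M2) and Stokes' theorem, all central charges are real if and only if $\eta_0$ has no periods on the kernel of $H_1(C^\circ;\RR)\to H_1(T;\RR)$. Translating by an element of $\RR_{>0}^2$ adds an arbitrary real combination of $d\theta_1$ and $d\theta_2$ to $\eta_0$. So the condition says that, after a translation, $\eta_0$ has no periods on $C^\circ$ at all. The period about the puncture at a root $y_0$ of an edge polynomial is $\pm2\pi\log|y_0|$. Thus the condition says that the boundary coefficients are unitary and the compact curve is exact.

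(c) The only boundary lattice points are the vertices, and we can set their coefficients to $1$ using a scalar and the compact torus. Apply (a), (b), and Lemma~\ref{lem:rational}.
\end{proof}

\subsection*{Conclusions}
The algebra $Q_P$ at the polynomial in (a) depends only on $X$ and on the boundary coefficients. It plays the part of the Chen--Ruan algebra when $X$ is not a quotient.

Singular fibres cannot be left out here. For $K_{\PP^1\times\PP^1}$ take
\[
P=x+x^{-1}+\zeta(y+y^{-1})+c_0,\qquad|\zeta|=1.
\]
Uniqueness and the symmetry $P(x,y)\mapsto-P(-x,-y)$ show that the exact curve has $c_0=0$. It is singular when $\zeta=\pm1$.

\section{Example III: Crepant Partial Resolutions}\label{sec:partial}

Let $\cX=[\CC^3/G]$ with $G\subset SL_3(\CC)$ abelian, and let $\cY$ be a toric crepant partial resolution as in Section~\ref{sec:toric}. The mirror map has a component $\tau_h$ for each twisted sector $h$ of age one. The small quantum cohomology of $\cY$ lives on the locus where all the $\tau_h$ vanish, and they continue to vanish on any analytic continuation of that locus. The equivariant CCRC for $\cY$ therefore asks for a path in $\cM$ along which every $\tau_h$ is zero, and which ends at a point $P$ with $Q_P\cong Q_{P_{\mathrm{orb}}}$.

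Isomorphisms here are linear over the equivariant parameters. We use the full torus $(\CC^\times)^3$, whereas \cite{Coates} uses a one-dimensional subtorus. We make no claim about isomorphisms which exist only after the equivariant parameters are specialized.

\subsection*{Step 1: The Algebra Determines the Point}

\begin{lemma}\label{lem:torelli}
If $Q_P\cong Q_{P_{\mathrm{orb}}}$, then $P$ is the orbifold point.
\end{lemma}

\begin{proof}
Both algebras are normal domains which are finite over the ring of equivariant parameters. So it makes no difference whether these parameters have been inverted.

Let $a$ be a vertex of $\Delta$, and let $\mu$ be a linear form which is positive on $(a,1)$ and vanishes on the opposite edge. For every $P$, the function $W_\mu$ vanishes on the toric divisor of $\operatorname{Spec}Q_P$ corresponding to that edge. For $P_{\mathrm{orb}}$ this irreducible divisor is the whole zero set. Hence the zero set is irreducible for $P$ too, and $W_\mu$ has no zeros on the open torus. So $W_\mu$ is a monomial, necessarily the one given by $a$. Applying this to all three vertices shows that $P$ is a trinomial.
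\end{proof}

\subsection*{Step 2: Fractional Branes}
Let $p\in\cY$ be a torus-fixed point with isotropy group $H$. For each character $\chi$ of $H$, put $Z_\chi=Z(\cO_p\otimes\chi)$, and for $h\in H$ put
\[
w_h=\sum_\chi\overline{\chi(h)}\,Z_\chi .
\]
Then $w_1=1$, because $\sum_\chi[\cO_p\otimes\chi]$ is the class of a general point.

Suppose that $h$ has age one, with eigenvalues $e^{2\pi\tti f_j}$, where $0\leq f_j<1$ and $f_1+f_2+f_3=1$. The number $w_h$ depends only on the restriction of the $J$-function to the point $(p,h)$ of the inertia stack. For degree reasons this restriction is $\tau_h$. The definition of the central charge then gives, exactly as for $[\CC^3/H]$ in \cite{Iritani},
\begin{equation}\label{eq:w}
w_h=\pm\frac{\tau_h}{\Gamma(1-f_1)\Gamma(1-f_2)\Gamma(1-f_3)} .
\end{equation}
Other conventions replace $\chi$ by $\bar\chi$, which makes no difference below. The identity \eqref{eq:w} persists under analytic continuation.

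\subsection*{Step 3: The Obstruction}

\begin{thm}\label{thm:partial}
Suppose that $|H|$ does not divide $|G|$. Continue the quantum cohomology of $\cY$ along any path in $\cM$ to a point where it is isomorphic to the equivariant Chen--Ruan algebra of $\cX$. Then at that point:
\begin{itemize}
\item[(a)] $\tau_h\neq0$ for some $h\in H$ of age one;
\item[(b)] if $H$ acts freely on $\CC^3\setminus\{0\}$, then $\tau_h/2\pi\tti$ is transcendental for every such $h$.
\end{itemize}
In particular the equivariant CCRC fails for $\cY$, even if the quantum parameters may take arbitrary complex values.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:torelli} the path ends at the orbifold point. By Lemma~\ref{lem:rational}, every $Z_\chi$ lies in $\frac1{|G|}\ZZ$ there. So each $w_h$ is algebraic, and $w_{h^{-1}}=\overline{w_h}$.

For every $h\neq1$, either $h$ or $h^{-1}$ has age one. If (a) were false, \eqref{eq:w} would therefore give $w_h=0$ for all $h\neq1$. Fourier inversion would give $Z_\chi=1/|H|$, so $|H|$ would divide $|G|$. This proves (a).

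In (b) all the $f_j$ are non-zero, and
\[
\Gamma(1-f_1)\Gamma(1-f_2)\Gamma(1-f_3)=\frac{\pi f_3}{\sin\pi f_3}\,\mathrm B(1-f_1,1-f_2),
\]
where $\mathrm B$ is the Beta function. By \eqref{eq:w}, $\tau_h/2\pi\tti$ is a non-zero algebraic multiple of $\mathrm B(1-f_1,1-f_2)$. Schneider \cite{Schneider} proved that $\mathrm B(r,s)$ is transcendental whenever $r$, $s$, and $r+s$ are rational and not integers.
\end{proof}

\begin{cor}
If $|G|$ is prime, then the equivariant CCRC fails for every $\cY\neq\cX$ which is not a manifold. In particular it fails for $\cX=[\CC^3/\ZZ_5]$ and $\cY=K_{\PP(1,1,3)}$.
\end{cor}

\begin{proof}
The order of an isotropy group at a fixed point is the normalized area of its triangle. So some $H$ has $1<|H|<|G|$.
\end{proof}

\subsection*{Conclusions}
Since $[\CC^3/\ZZ_5]$ has no quantum parameters, the original and modified forms of Ruan's Conjecture for it also ask for a specialization of the small quantum cohomology of $K_{\PP(1,1,3)}$. In the fully equivariant setting, therefore, all three conjectures left undecided for this example in \cite{Coates} are false.

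Along one particular path, Coates found $\tau_h=-\frac15\Gamma(\frac23)^3$. This agrees with \eqref{eq:w} when the three fractional branes have charges $\frac15,\frac25,\frac25$. Theorem~\ref{thm:partial} shows that no other path makes $\tau_h$ zero, or makes $e^{\tau_h}$ a root of unity. We do not know exactly when the CCRC holds if every $|H|$ divides $|G|$.

\end{document}
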